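\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\mathfrak S}

\begin{document}

\title{$G$-Fano threefolds containing planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $G$-Fano threefold containing a plane belongs to one of seven
explicit families, of genus $2$, $3$, $4$ and $5$, and that all seven occur.
For genus at least $3$ we find all possible lengths of orbits of planes, and
for genus at least $4$ we give the equations corresponding to each length.
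\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Let $X$ be a projective threefold over a field $\Bbbk$ of characteristic zero
and put $\overline X=X\otimes\bar\Bbbk$. As in \cite{1}, \cite{2}, we allow a
group $G$ to act on $\overline X$ in two ways.

(a) \textit{Geometric case}: $\Bbbk=\bar\Bbbk$ and $G$ is a finite group acting
by automorphisms.

(b) \textit{Algebraic case}: $G=\operatorname{Gal}(\bar\Bbbk/\Bbbk)$ with its
natural action.

One calls $X$ a \textit{$G$-Fano threefold} if it has terminal Gorenstein
singularities, $-K_X$ is ample and $\operatorname{rk}\Cl(\overline X)^G=1$. Its
\textit{genus} $g$ is defined by $(-K_X)^3=2g-2$. It is of the \textit{main
series} if $\Pic(\overline X)=\mathbb Z\cdot K_X$. A \textit{plane} is a surface
$\Pi\simeq\PP^2$ in $\overline X$ on which $-K_X$ restricts to $\mathcal O(1)$.

Prokhorov \cite[Theorem~1.1]{1} proved that there are no planes on $G$-Fano
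threefolds of the main series with $g\ge6$. He pointed out that the Burkhardt
quartic is an example with planes in genus $3$, showed that in genus $5$ an
orbit of planes could only have length $8$ or $16$, and left open whether
examples of genus $4$ and $5$ exist. Later Cheltsov, Przyjalkowski and Shramov
\cite{3} studied icosahedral examples of genus $2$ and $3$. The rationality of
Fano threefolds containing a plane is treated in \cite{4}.

We settle the question in all genera, with no assumption on the Picard group.
Throughout, $l_i$ denotes a linear form and $f_d$, $f_d'$, $f_d''$ denote forms
of degree $d$ in the variables $x_0,x_1,\dots$ of weight~$1$. We put
\[
q=x_1x_2-x_3x_4,\qquad \Sigma=\{q=0\}\subset\PP^3,
\]
and $h_i$ denotes a linear form in $x_1,\dots,x_4$ that defines a tangent plane
to~$\Sigma$.

\begin{theorem}
\label{t1}
Let $X$ be a $G$-Fano threefold containing a plane. Then $X$ is of the main
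series, $g\le5$, and in suitable coordinates $\overline X$ is given by one of
the following systems, where the number in the label is the genus:
\[
\begin{array}{c|c|l}
\mathrm{(2)}&\PP(1^4,3)&w^2-f_3^2=x_0f_5\\
\mathrm{(3a)}&\PP^4&l_1l_2l_3l_4=x_0f_3\\
\mathrm{(3b)}&\PP^4&h_1h_2h_3h_4=qf_2\\
\mathrm{(3c)}&\PP(1^5,2)&l_1l_2=x_0f_1,\quad w^2-f_2^2=x_0f_3\\
\mathrm{(4a)}&\PP^5&l_1l_2=x_0f_1,\quad l_3l_4l_5=x_0f_2\\
\mathrm{(4b)}&\PP^5&q=x_0f_1,\quad h_1h_2h_3=x_0f_2\\
\mathrm{(5)}&\PP^6&l_1l_2=x_0f_1,\quad l_3l_4=x_0f_1',\quad l_5l_6=x_0f_1''
\end{array}
\]
Conversely, each of these families contains a $G$-Fano threefold with planes in
the geometric case, and its generic member is $\overline X$ for a $G$-Fano
threefold $X$ in the algebraic case.
\end{theorem}

By the generic member we mean the geometric generic fibre of the family. So the
coefficients in the table are subject to no further algebraic relation. In all
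cases except (3b) the anticanonical divisor $x_0=0$ is a union of planes. This
exception is necessary (Example~\ref{e3b}).

\begin{example}
\label{eH}
The threefold
\[
u_1^2+u_2^2+u_3^2=v_1^2+v_2^2+v_3^2,\qquad u_1u_2u_3=v_1v_2v_3
\]
in $\PP^5$ is the classical \textit{Humbert cubic line complex}. It has $34$
nodes and $24$ planes (see \cite{5}). We show in Example~\ref{e4b} that it is a
$G$-Fano threefold of genus $4$, already for a group $G\simeq\Sym_3$.
\end{example}

The sum of the planes in an orbit is linearly equivalent to $-aK_X$ for some
integer $a$, so the orbit has length $(2g-2)a$.

\begin{theorem}
\label{t2}
For orbits of planes on $G$-Fano threefolds with $g\ge3$, the number $a$ takes
exactly the following values, each of them already in the geometric case:
\[
\begin{array}{c|c|c|c}
g=5&g=4&g=3,\ \text{double quadric}&g=3,\ \text{quartic}\\ \hline
1,2&1,2,3,4&1,2,3,4&1,2,3,4,5,6,8,9,10
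\end{array}
\]
If $g\ge4$ and $a\ge2$, then $\overline X$ is one of the following, and each
case occurs:

{\rm(i)} $g=5$, $a=2$: \ $l_1l_2=l_3l_4=l_5l_6=l_7l_8$;

{\rm(ii)} $g=4$, $a=2$ or $3$: \ $q=0$, \ $l_1l_2l_3=h_1\cdots h_af_{3-a}$;

{\rm(iii)} $g=4$, $a=2$: \ $q=\varepsilon x_0x_5$, \ $h_1h_2h_3=x_0x_5f_1$,
where $\varepsilon$ is a constant;

{\rm(iv)} $g=4$, $a=3$: \ $\Delta(x)=\Delta(y)$, \
$x_1x_2x_3=\lambda y_1y_2y_3$, where $\lambda\ne0$ and
$\Delta(x)=2(x_1^2+x_2^2+x_3^2)-(x_1+x_2+x_3)^2$;

{\rm(v)} $g=4$, $a=4$: the Humbert complex.
\end{theorem}

Every terminal member of the family (2) is $G$-Fano for the involution
$w\mapsto-w$. We do not determine the orbit lengths for larger groups in
genus~$2$, and we do not classify the groups $G$ themselves.

From \cite[\S\,3]{1} we take the starting point: the sum $D$ of an orbit is a
Cartier divisor, which can be studied on a K3 section and in the tangent spaces
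of $X$. Instead of log canonical centers we use the observation that $D$ is
locally a cone over a complete intersection curve in $\PP^3$. This works
whether or not $X$ is cut out by quadrics, and it also gives a short proof of
\cite[Theorem~1.1]{1}. Hyperplane sections of K3 surfaces that split into lines
are studied by Degtyarev \cite{6}; we do not use his results.

In \S\,\ref{s2} we describe the anticanonical models, and in \S\,\ref{s3} the
local structure of $D$. The cases $g\ge5$, $g=4$ and $g\le3$ are treated in
\S\S\,\ref{s4}--\ref{s6}. In \S\,\ref{s7} we prove the existence statements and
complete the proofs of both theorems.

\section{Preliminaries}
\label{s2}

Except in Proposition~\ref{pgen}, we work over $\bar\Bbbk$ and write $X$ for
$\overline X$. Put $H=-K_X$. In both the geometric and the algebraic case, $G$
preserves $H$, degrees and incidences, and has finite orbits on subvarieties.

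Terminal Gorenstein threefold singularities are the isolated cDV points. They
are hypersurface double points, and every isolated hypersurface singularity
whose quadratic part has rank at least $2$ is of this kind. On a threefold with
such singularities a $\mathbb Q$-Cartier Weil divisor is Cartier
\cite[Lemma~5.1]{7}. If the threefold is Fano, then numerically trivial Cartier
divisors are linearly trivial \cite[Proposition~2.1.2]{8}.

\begin{theorem}[{\cite{9}, \cite{10}; see also \cite[\S\S\,2,~4]{4}}]
\label{tmod}
Let $X$ be a Fano threefold with terminal Gorenstein singularities.

{\rm(i)} Suppose that $|H|$ has base points. Then either $X$ is the complete
intersection in $\PP(1^4,2,3)$ of a sextic and a quadric in the variables of
weight~$1$, or the base locus is a smooth rational curve $Z$. In the second
case a general $S\in|H|$ is a smooth K3 surface and $H|_S\sim Z+gC$, where
$|C|$ is an elliptic pencil and $Z\cdot C=1$.

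{\rm(ii)} If $|H|$ is base point free, then it defines either a projectively
normal embedding or a double cover of a threefold of minimal degree $g-1$ in
$\PP^{g+1}$.

{\rm(iii)} If $H$ is very ample and $g\ge4$, then the quadrics containing $X$
cut out either $X$ or a fourfold of minimal degree $g-2$.
\end{theorem}

From now until the end of \S\,\ref{s6}, $X$ is a $G$-Fano threefold containing
a plane.

\begin{lemma}
\label{lpic}
We have $\Cl(X)^G=\Pic(X)=\mathbb Z\cdot H$.
\end{lemma}

\begin{proof}
An invariant class is proportional to $H$ over $\mathbb Q$, hence Cartier. Its
degree on a line in a plane is an integer, so it is an integral multiple of
$H$. In particular, the sum $D$ of an orbit of planes satisfies $D\sim aH$.

Let $M$ be a Cartier divisor. After subtracting a multiple of $H$, we may
assume that $M$ is trivial on one component of $D$. If two planes share a curve
and $M$ is trivial on one of them, then it is trivial on the other. The ample
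divisor $D$ cuts a connected curve on a general very ample surface, so $M$ is
trivial on all components of $D$. Thus $M\cdot H^2=M^2\cdot H=0$. By the Hodge
index theorem $M\equiv0$, and so $M\sim0$.
\end{proof}

\begin{prop}
\label{pmod}
The system $|H|$ is base point free. If $g=2$, then $X$ is a hypersurface
$w^2=f_6$ in $\PP(1^4,3)$. If $g=3$, then $X$ is a quartic in $\PP^4$ or a
double quadric $\{f_2=0,\ w^2=f_4\}\subset\PP(1^5,2)$. If $g=4$, then $X$ is the
complete intersection of a quadric and a cubic in $\PP^5$. If $g\ge5$, then
$X\subset\PP^{g+1}$ is an intersection of quadrics.
\end{prop}

\begin{proof}
Suppose that $X\subset\PP(1^4,2,3)$ is as in Theorem~\ref{tmod}(i). Since
$\mathcal O_X(1)$ is invertible, $X$ misses the two singular points of the
ambient space, and the sextic can be written as $w^2=y^3+f_4y+f_6$. The image
of a plane $\Pi$ in $\PP^3$ is a linear subspace of an irreducible quadric
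surface, so it lies in a line of that surface. The part of $X$ over this line
is an integral sextic in $\PP(1,1,2,3)$, which must be $\Pi$. But this sextic
has $K^2=1$, a contradiction.

Suppose that the base locus is a curve $Z$, and let $D\sim aH$ be the sum of an
orbit. For a component $\Pi$ of $D$ put $\ell=\Pi\cap S$. If $Z\subset\Pi$, then
$\ell=Z$ and $\ell\cdot C=1$. Otherwise $1=\ell\cdot(Z+gC)$ gives
$\ell\cdot C=0$. As $Z$ is invariant, the same alternative holds for all
components. So $a=D|_S\cdot C$ equals $(2g-2)a$ or $0$, which is absurd.

Suppose that Theorem~\ref{tmod}(ii) or (iii) produces a variety $W$ of minimal
degree with $\deg W\ge3$. Then $W$ is either a scroll, with a unique pencil of
linear subspaces of codimension one, or a cone over the Veronese surface, with
its net of cones over conics \cite{11}. The members of this pencil or net span
subspaces of codimension at least $2$ in $\PP^{g+1}$. So they induce on $X$ a
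mobile system whose class $M$ is invariant and satisfies $0<M\cdot H^2<H^3$.
This contradicts Lemma~\ref{lpic}. The remaining cases of Theorem~\ref{tmod}
are the standard models listed in the statement.
\end{proof}

A general $S\in|H|$ is therefore a smooth K3 surface contained in the smooth
locus of $X$. For Weil divisors $A$, $B$ on $X$ we put $(A,B)=A|_S\cdot B|_S$.

\section{Planes}
\label{s3}

In this section $H$ is very ample. Two planes are \textit{adjacent}, or
\textit{neighbours}, if they meet along a line. A \textit{triangle} is a triple
of pairwise adjacent planes. Denote by $T_P$ the embedded projective tangent
space of $X$ at $P$. It has dimension at most $4$ and contains every plane of
$X$ through $P$. Every line on $X$ contains a smooth point of $X$. Therefore
\begin{equation}
\label{eqline}
\text{the planes of $X$ through a given line lie in one $\PP^3$.}
\end{equation}
It follows that every triangle spans a $\PP^3$.

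\begin{defin}
A \textit{configuration of level} $a\ge1$ is a reduced divisor $D\sim aH$ all of
whose components are planes. We denote by $D_P$ the sum of the components of
$D$ through a point $P$. An \textit{$m$-cone}, $m\ge2$, is a union of $2m$
distinct planes given in a suitable $\PP^4$ by $q=h_1\cdots h_m=0$.
\end{defin}

Thus an $m$-cone is the cone over $m$ lines from each ruling of $\Sigma$, and its
adjacency graph is $K_{m,m}$. Every nonempty finite invariant set of planes is
a configuration. If $D'<D$ are configurations, then so is $D-D'$.

We have $(\Pi,\Pi)=-2$. For distinct planes, $(\Pi,\Pi')$ is $1$ if they are
adjacent and $0$ otherwise. Hence, as in \cite[Lemma~3.8]{1}, each of the
$(2g-2)a$ components of a configuration $D$ has $a+2$ neighbours in $D$, and
every other plane of $X$ has $a$ neighbours in $D$.

The next lemma extends \cite[Corollary~3.7]{1}.

\begin{lemma}
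\label{lloc}
Let $D$ be a configuration and $P\in D$. Then one of the following holds:

{\rm(a)} $D_P$ lies in a $\PP^3$;

{\rm(b)} $D_P$ is an $m$-cone with vertex $P$;

{\rm(c)} $D_P=\sum_{i=1}^m(\Pi_i+\Pi_i')$ with $m\ge2$, and the non-adjacent
pairs are exactly the pairs $\Pi_i$, $\Pi_j'$ with $i\ne j$.
\end{lemma}

\begin{proof}
If $P$ is a smooth point of $X$, then (a) holds. Let $P$ be singular. A linear
projection to the affine tangent space $\mathbb A^4$ identifies the formal germ
of $X$ at $P$ with a hypersurface of multiplicity $2$, and it is the identity on
$D_P$. Let $I$ be the homogeneous ideal of the cone $D_P\subset\mathbb A^4$.
Since $D$ is reduced and Cartier, the completion of $I$ is generated by two
elements, one of which has order $2$. By Nakayama's lemma $I=(A,B)$, where $A$
and $B$ are forms, $\deg A\le2$ and $\deg A\le\deg B=:m$. If $\deg A=1$, we get
(a).

Let $\deg A=2$. Then $C=\{A=B=0\}\subset\PP^3$ is a reduced union of $2m\ge4$
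lines. By \eqref{eqline}, the lines of $C$ through any one point are coplanar.
So $A$ does not have rank $3$. It does not have rank $1$, since $C$ is reduced.
If $A$ has rank $4$, we get (b).

Let $\{A=0\}$ be a pair of planes meeting along a line $\ell$. Since $C$ is
reduced, it does not contain $\ell$, and it has $m$ distinct lines in each of
the two planes. Both sets of lines cut on $\ell$ the divisor of $B|_\ell$. A
multiple point of this divisor would lie on four lines of $C$ that are not
coplanar. So the divisor is reduced, and we get (c).
\end{proof}

\begin{corollary}
\label{cloc}
Let $\Pi$, $\Pi'$ be distinct non-adjacent components of $D$ that have $m\ge1$
common neighbours in $D$. Then $\Pi\cap\Pi'$ is a point $P$, all common
neighbours pass through $P$, and $m\ge2$. If $m\ge3$, or if $D$ contains no
triangle, then $D_P$ is an $m$-cone.
\end{corollary}

\begin{proof}
On a common neighbour, $\Pi$ and $\Pi'$ cut two lines, and these meet. Apply
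Lemma~\ref{lloc} at their common point. Case (a) is impossible. In case (c) a
non-adjacent pair has exactly two common neighbours, and there is a triangle
unless $D_P$ is the cone over a skew quadrilateral, that is, a $2$-cone.
\end{proof}

\section{The case $g\ge5$}
\label{s4}

\begin{prop}
\label{p5}
Let $g\ge5$ and let $D$ be a configuration of level $a$. Then $g=5$, $X$ belongs
to the family {\rm(5)}, and $a\le2$. If $a=2$, then $X$ is as in
Theorem~{\rm\ref{t2}(i)}.
\end{prop}

\begin{proof}
A quadric containing a triangle contains its span. A quadric containing an
$m$-cone with $m\ge3$ contains the threefold $\{q=0\}\subset\PP^4$. Since $X$ is
an intersection of quadrics, it contains neither triangles nor such cones. By
Corollary~\ref{cloc}, two components with a common neighbour in $D$ meet in a
single point $P$, and $D_P$ is a $2$-cone. The quadrics through $X$ restrict on
$T_P\simeq\PP^4$ to members of the pencil that defines $D_P$. They span this
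pencil, because $\dim X\cap T_P\le2$. So every plane of $X$ through such a point
$P$ is a component of $D$.

Take a component $\Pi$ and three of its neighbours $\Pi_1,\Pi_2,\Pi_3$ in $D$.
By the above, they cut on $\Pi$ three distinct non-concurrent lines. For
$\{i,j,k\}=\{1,2,3\}$ put $P_k=\Pi_i\cap\Pi_j$, and let $\Pi_k'$ be the fourth
component through $P_k$. It is adjacent to $\Pi_i$ and $\Pi_j$, and it meets
$\Pi$ only at $P_k$. So $\Pi_i'$ and $\Pi_j'$ are distinct and have the common
neighbour $\Pi_k$. Put $R_k=\Pi_i'\cap\Pi_j'$.

We have $R_k\in\Pi_k\setminus\Pi$, and hence $R_k\notin\Pi_i$ for $i\ne k$. In
particular the points $R_1,R_2,R_3$ are distinct. The plane $\Pi_k'$ contains
$R_i$ and $R_j$, but not $R_k$, since $\Pi_k'\cap\Pi_i'=R_j$. Thus the three
points span a plane $\Pi'$. It contains three lines of $X$, so it lies in $X$.
It passes through $R_1$, so it is a component of $D$. We have found eight
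distinct components
\begin{gather*}
\Pi=\langle P_1,P_2,P_3\rangle,\qquad \Pi_k=\langle P_i,P_j,R_k\rangle,\\
\Pi_k'=\langle R_i,R_j,P_k\rangle,\qquad \Pi'=\langle R_1,R_2,R_3\rangle,
\end{gather*}
each adjacent to at least three of the others. Their sum $E$ satisfies
$(E,E)\ge8$ and $(E,H)=8$. The Hodge index theorem on $S$ gives
$8(2g-2)\le64$. Hence $g=5$, and $X$ is a complete intersection of three
quadrics in $\PP^6$.

The six points $P_k$, $R_k$ lie in a hyperplane $x_0=0$. By degree, $E$ is the
section of $X$ by this hyperplane. So $E$ lies in no other hyperplane, and the
six points are independent. In the corresponding coordinates $l_1,\dots,l_6$ on
the hyperplane, the quadrics through $E$ are spanned by $l_1l_2$, $l_3l_4$,
$l_5l_6$. No quadric through $X$ is divisible by $x_0$, so $X$ belongs to the
family (5).

The line $\Pi\cap\Pi_1$ contains the vertices of $a+1$ different $2$-cones, and
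these are singular points of $X$. The singular locus is finite and is cut out
on $X$ by cubics, the minors of the Jacobian matrix. Hence $a+1\le3$.

Let $a=2$. Then $E$ and $D-E$ have level $1$, so adjacency defines a bijection
between their components. Every path of length two in the graph of $D$ extends
to a $4$-cycle, so this bijection is an isomorphism of graphs. The graph of $E$
is that of the $3$-cube, and thus the graph of $D$ is that of the $4$-cube. By
the construction above, each of its eight facets is a hyperplane section.
Opposite facets add up to $D$. After scaling, their equations therefore satisfy
$l_1l_2=l_3l_4=l_5l_6=l_7l_8$ on $X$. Say $E=\{l_7=0\}$. Then $l_1,\dots,l_6$
restrict to multiples of the coordinates used above. So these three quadratic
relations are independent and define $X$.
\end{proof}

\section{The case $g=4$}
\label{s5}

Let $X=\{Q=F=0\}\subset\PP^5$, where $\deg Q=2$ and $\deg F=3$, and let $D$ be a
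configuration of level $a$. The singularities of $X$ are isolated, so
$\operatorname{rk}Q\ge4$. Since $\deg X=6$, at most six planes pass through any
point, and every $3$-cone is a hyperplane section.

If $\operatorname{rk}Q=4$, we take $Q=q$ and use the following notation. The
vertex line $V$ of the quadric is not contained in $X$, since otherwise $X$
would be singular along it. So each plane of $X$ meets $V$ in one point and
projects from $V$ onto a line of $\Sigma$. The two rulings of $\Sigma$ divide
the planes into two \textit{kinds}. Two planes of the same kind are adjacent if
and only if they lie over the same line. For a line $L\subset\Sigma$ let $X_L$
be the cubic surface $X\cap\langle V,L\rangle$. If $L$, $L'$ are in different
rulings, then $X_L+X_{L'}\sim H$. So for a plane $\Pi$ over a line in the ruling
of $L$ we have
\begin{equation}
\label{eqkind}
(\Pi,X_L)=0,\qquad(\Pi,X_{L'})=1.
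\end{equation}
In particular $D$ has $(D,X_L)=3a$ components of each kind.

\begin{prop}
\label{p4a}
If $D$ contains a triangle, then $a\le3$ and $X$ is given by $q=0$,
$l_1l_2l_3=h_1\cdots h_af_{3-a}$. In particular, $X$ belongs to the family
{\rm(4a)}.
\end{prop}

\begin{proof}
The quadric contains the span of the triangle. So it has rank $4$, and the
triangle is $X_L=\Pi_1+\Pi_2+\Pi_3$ for some $L$. Let $\Lambda$ be a component
of the other kind. By \eqref{eqkind} it is adjacent to exactly one $\Pi_i$, say
to $\Pi_1$. For $i=2,3$, Corollary~\ref{cloc} gives a common neighbour
$\Lambda_i\ne\Pi_1$ of $\Lambda$ and $\Pi_i$ in $D$. It is not a component of
$X_L$, so it is of the same kind as $\Lambda$ and lies over the same line $L'$.
By \eqref{eqkind}, $\Lambda_2\ne\Lambda_3$. Thus $X_{L'}\le D$. Repeating the
argument with the kinds exchanged, we get $D=\sum_{L\subset Z}X_L$, where $Z$
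consists of $a$ lines from each ruling. Write $Z=\{q=h_1\cdots h_a=0\}$.

Scale $F$ so that $F|_V=\lambda_1\lambda_2\lambda_3$, where the $\lambda_i$ are
linear forms in $x_0$, $x_5$, and proportional ones are equal. For each line
$L\subset Z$ we have
\[
F|_{\langle V,L\rangle}=\prod_{i=1}^3(\lambda_i+\mu_{i,L}),\qquad
\mu_{i,L}\in H^0(L,\mathcal O_L(1)).
\]
If the $\lambda_i$ are distinct, then by unique factorization $\mu_{i,L}$ and
$\mu_{i,L'}$ agree at every node $L\cap L'$ of $Z$. If two of the $\lambda_i$
coincide, then at least $4a$ planes pass through one point of $V$. In that case
$a=1$, $Z$ has a single node, and we obtain the same agreement by renumbering.

So for each $i$ the $\mu_{i,L}$ glue to a section of $\mathcal O_Z(1)$. It
extends to a linear form $\mu_i$, because $Z$ is a complete intersection. Put
$l_i=\lambda_i+\mu_i$. Then $F-l_1l_2l_3$ vanishes on the cone over $Z$, so it
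lies in the ideal $(q,h_1\cdots h_a)$. It is not a multiple of $q$, since $X$ is
integral. This gives $a\le3$ and the required equations. Finally, $q$ is a
product of two linear forms modulo $h_1$, which gives (4a) with $h_1$ in the
role of $x_0$.
\end{proof}

\begin{lemma}
\label{l4b}
Suppose that $D$ contains no triangle. Then $D$ is a sum of $3$-cones and
$a\le4$. If $a\ge3$, then $\operatorname{rk}Q=6$. If $\operatorname{rk}Q=6$,
then each component lies in exactly $(a^2-3a+4)/2$ of the $3$-cones contained
in $D$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to find one $3$-cone in $D$, since we can
subtract it and use induction. If $a=1$, the graph of $D$ is a trivalent graph
on six vertices without triangles. This is $K_{3,3}$, and $D$ is a $3$-cone by
Corollary~\ref{cloc}.

If $\operatorname{rk}Q=5$, then all planes pass through the vertex of the
quadric, so $a=1$.

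Let $\operatorname{rk}Q=4$ and $a\ge2$. A component $\Pi$ has at most one
neighbour of its own kind in $D$, hence at least $a+1$ of the other kind. Each
of the latter meets $\Pi$ in a line coplanar with $V$, and so passes through
$P=\Pi\cap V$. Thus $D_P$ is an $m$-cone with $a+1\le m\le3$. Hence $a=2$ and
$m=3$.

Let $\operatorname{rk}Q=6$. The quadric has two families of planes. Distinct
planes of one family meet in exactly one point. So the graph of $D$ is
bipartite, and being regular it has $3a$ vertices in each family. Fix a
component $\Pi$, and let $t_m$ be the number of points $P\in\Pi$ for which $D_P$
is an $m$-cone. We count the other components in the family of $\Pi$, and the
pairs of neighbours of $\Pi$. By Lemma~\ref{lloc} and Corollary~\ref{cloc},
\[
t_2+2t_3=3a-1,\qquad t_2+3t_3=\binom{a+2}{2}.
\]
Hence $t_3=(a^2-3a+4)/2>0$ and $t_2=(a-1)(5-a)$, so $a\le5$. If $a=5$, the
neighbours cut on $\Pi$ seven lines whose intersection points are seven triple
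points. This is the Fano configuration, which exists only in characteristic~$2$.
\end{proof}

\begin{prop}
\label{p4b}
If $D$ contains no triangle, then $X$ belongs to the family {\rm(4b)}. If
moreover $a=2$, $3$ or $4$, then $X$ is as in Theorem~{\rm\ref{t2}(iii), (iv)}
or {\rm(v)}, respectively.
\end{prop}

\begin{proof}
A $3$-cone is a hyperplane section with ideal $(x_0,q,h_1h_2h_3)$. This gives
(4b). Write $D=D_1+\dots+D_a$, where $D_i$ is a $3$-cone with vertex $P_i$. At
most six planes pass through a point, so $P_j\notin D_i$ for $j\ne i$.

Let $a=2$. Choose coordinates so that $D_1$ and $D_2$ are cut out by $x_0$ and
$x_5$, and $x_1,\dots,x_4$ vanish at $P_1$ and $P_2$. Both $D_i$ are cones over
the curve $X\cap\{x_0=x_5=0\}$. So we may assume that the ideal of $D$ is
$(x_0x_5,q,h_1h_2h_3)$. It contains $Q$ and $F$, and $X$ is integral. This gives
(iii).

Let $a=3$. By Lemma~\ref{l4b}, $Q$ is nondegenerate and each component lies in
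two $3$-cones. So the remaining $3$-cones give a second decomposition
$D=D_1'+D_2'+D_3'$. Denote their vertices by $P_j'$. By the same lemma,
$D-D_i$ contains only two $3$-cones. Hence $D_j'$ shares a plane with $D_i$,
and $P_j'\in D_i$ for all $i$, $j$.

Let $x_i=0$ and $y_j=0$ be the hyperplanes that cut out $D_i$ and $D_j'$. They
are tangent to the quadric at $P_i$ and $P_j'$. So for the form dual to $Q$ the
$x_i$ and $y_j$ are isotropic, each $x_i$ is orthogonal to each $y_j$, and no
two distinct $x_i$, or two distinct $y_j$, are orthogonal. After scaling, their
Gram matrix is $(J-I)\oplus(I-J)$, where $J$ is the $3\times3$ matrix of ones.
Thus they are coordinates. Since $(J-I)^{-1}=\frac12J-I$, the quadric is
$\Delta(x)=\Delta(y)$. Both $x_1x_2x_3$ and $y_1y_2y_3$ cut out $D$, so an
irreducible cubic $x_1x_2x_3-\lambda y_1y_2y_3$ vanishes on $X$. This gives
(iv).

Let $a=4$. Applying the previous case to $D-D_4$, we bring $X$ to the form (iv).
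The point $P_4$ is singular on $X$ and all its coordinates are nonzero. At this
point the differentials of the two equations are proportional. Hence the number
\[
x_i\,\partial\Delta/\partial x_i=2x_i(2x_i-x_1-x_2-x_3)
\]
is nonzero and independent of $i$. If $x_1\ne x_2$, the equality of the first
two of these numbers gives $x_3=x_1+x_2$, and then the third is zero. By
symmetry we conclude that $x_1=x_2=x_3$ and $y_1=y_2=y_3$ at $P_4$. The
equations now give $\lambda=\pm1$, and the substitution $y\mapsto-y$ changes the
sign. So there is at most one such $X$. By Example~\ref{e4b} it is the Humbert
complex.
\end{proof}

\section{The case $g\le3$}
\label{s6}

\begin{prop}
\label{p3}
Let $X$ be a quartic and let $D\sim aH$ be the sum of an orbit of planes. Then
$X$ belongs to the family {\rm(3a)} or {\rm(3b)}, $a\le10$ and $a\ne7$.
\end{prop}

\begin{proof}
No hyperplane section contains a multiple plane, since $X$ has isolated
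singularities. So the span of a triangle contains exactly four planes of $X$,
and then $X$ belongs to (3a). An $m$-cone in $X$ has $m\le4$. A $4$-cone is the
whole section of $X$ by the quadric $q=0$, and then $X$ belongs to (3b).

A component $\Pi$ has $a+2$ neighbours $\Pi'$ and $3(a-1)$ non-neighbours
$\Pi''$ in $D$. Let $\lambda(\Pi')$ and $\mu(\Pi'')$ be their numbers of common
neighbours with $\Pi$ in $D$. Then $\lambda\le2$ and $\mu\le4$, and $\mu=4$ only
if $D$ contains a $4$-cone. Counting paths of length two, we get
\begin{equation}
\label{eqpath}
\sum_{\Pi'}\bigl(a+1-\lambda(\Pi')\bigr)=\sum_{\Pi''}\mu(\Pi'').
\end{equation}
This holds for any configuration.

Suppose first that $D$ contains no $4$-cone. If it contained no triangle,
\eqref{eqpath} would give $(a+2)(a+1)\le9(a-1)$, that is, $(a-3)^2+2\le0$. So
there is a triangle, and $X$ belongs to (3a). Further, \eqref{eqpath} gives
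$(a+2)(a-1)\le9(a-1)$, so $a\le7$. If $a=7$, then $\lambda=2$ and $\mu=3$
identically. The adjacency matrix $M$, of size $28$, then satisfies
$M^2+M-6I=3J$, where $J$ is the matrix of ones. Its eigenvalues are $9$, $2$,
$-3$ with multiplicities $1$, $r$, $27-r$. Its trace is zero, so $5r=72$, which
is impossible.

Suppose now that $D$ contains a $4$-cone $C\sim2H$ with vertex $P$. The tangent
cone of $X$ at $P$ is a quadric containing $C$, so it is $\{q=0\}$. Hence every
plane of $X$ through $P$ belongs to $C$. Any other plane has exactly two
neighbours in $C$. They are adjacent, since the plane misses $P$. So it lies in
exactly one of the $16$ hyperplanes spanned by adjacent components of $C$.
Therefore $X$ has at most $8+2\cdot16=40$ planes, and $a\le10$.

Assume that $a=7$. The nine neighbours in $D$ of a component of $C$ are
distributed over four hyperplanes as $3+3+2+1$ or $3+2+2+2$. By transitivity
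the distribution is the same for all components of $D$. In the first case each
component lies in a unique hyperplane that contains exactly three components.
This is impossible, since $3\nmid28$.

In the second case each of the $16$ hyperplanes contains a triangle, so $X$ has
exactly $40$ planes. They form a configuration of level $10$. For it the left
side of \eqref{eqpath} is at least $108$ and the right side is at most $108$, so
$\lambda=2$ identically. Thus the neighbours of any plane form four disjoint
triangles, with no further adjacencies. Consider an automorphism of this graph
whose seventh power is the identity. If it fixes a vertex, then it fixes all
neighbours of that vertex. It does fix a vertex, since $7\nmid40$, and the graph
is connected. So there is no automorphism of order $7$, and $G$ has no orbit of
length $28$.
\end{proof}

\begin{prop}
\label{phyp}
If $g=2$, then $X$ belongs to the family {\rm(2)}. If $X$ is a double quadric,
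then it belongs to the family {\rm(3c)} and contains at most $16$ planes.
\end{prop}

\begin{proof}
The double cover maps a plane of $X$ isomorphically onto a linear plane, and
the branch form restricts to a square on the image. For $g=2$ this is the
assertion.

Let $X$ be a double quadric. The quadric contains a plane and $X$ has isolated
singularities, so $X=\{q=0,\ w^2=f\}$. Call a line $L\subset\Sigma$
\textit{split} if $f$ is a square on the plane spanned by $L$ and the vertex.
Every plane of $X$ lies over a split line, and at most two lie over each. As in
\eqref{eqkind}, the planes over one ruling are orthogonal to the preimages in
$X$ of the lines of that ruling. The sum of an orbit is ample, so both rulings
contain split lines. Take one from each ruling, and let $h=0$ be the plane they
span. The two square roots of $f$ agree up to sign on the common line of the
corresponding planes in $\PP^4$. So $f\equiv f_2^2$ modulo $(q,h)$. This gives
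(3c), with $h$ in the role of $x_0$.

Below $\varphi_i$ denotes a form of degree $i$ in $x_1,\dots,x_4$. If $f$ is
nonzero at the vertex, we may change $x_0$ so that
$f=(x_0^2+\varphi_2)^2+x_0\varphi_3+\varphi_4$. Then $\varphi_3$ and $\varphi_4$
vanish on every split line. They do not both vanish on $\Sigma$, since $X$ is
irreducible. If $f$ vanishes at the vertex, then $f=x_0^3\varphi_1+\cdots$. Here
$\varphi_1\ne0$, since $X$ has hypersurface singularities, and $\varphi_1$
vanishes on every split line. In both cases there are at most eight split
lines.
\end{proof}

\section{Existence}
\label{s7}

We use the argument of \cite[Example~1.2]{1}. For a finite group $G_0$ of
automorphisms of $X$ we have
$\Cl(X)^{G_0}\otimes\mathbb Q\simeq\Cl(X/G_0)\otimes\mathbb Q$. So if $X$ is a
terminal Gorenstein Fano threefold and $X/G_0$ is a weighted projective space,
then $X$ is $G$-Fano for every finite group $G\supset G_0$. The threefolds below
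are Fano by adjunction once their singularities are known to be terminal.

\begin{example}[genus $5$]
\label{e5}
Let $X\subset\PP^7$ be given by
\[
x_1y_1=x_2y_2=x_3y_3=x_4y_4,\qquad\sum(x_i+y_i)=0.
\]
Where $x_iy_i\ne0$, it is locally the hypersurface $\sum(x_i+x_i^{-1})=0$, which
has only nodes. At a point with $x_iy_i=0$, the differentials of the equations
are independent unless two of the pairs $(x_i,y_i)$ vanish. In that case the
point is a node, such as $x_1y_1=x_2y_2$. The divisor $x_1y_1=0$ consists of $16$
planes. The involutions $x_i\leftrightarrow y_i$, $i\le3$, generate a group
$G_0$ with $X/G_0\simeq\PP^3$, and its orbits on these planes have length $8$.
Adding the fourth involution gives an orbit of length $16$.
\end{example}

\begin{example}[the Humbert complex]
\label{e4b}
Let $X$ be as in Example~\ref{eH}. At a singular point we have
$(u_2u_3,u_1u_3,u_1u_2)=\mu u$ for some $\mu$, and the same holds for $v$ with
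the same $\mu$. Up to permutations and even sign changes of the $u_i$ and of the
$v_i$, the solutions on $X$ are $u=v=(1,0,0)$ and $u=v=(1,1,1)$. The tangent
cones are $u_2u_3=v_2v_3$ and
$\{\sum u_i^2=\sum v_i^2,\ \sum u_i=\sum v_i=0\}$. So the singular points are
nodes.

Let $\sigma_i$ be the elementary symmetric polynomials. Substitute
$u_i=x_i+x_4$ and $v_i=y_i+y_4$, where $x,y\in\Bbbk^4$ and
$\sigma_1(x)=\sigma_1(y)=0$. The equations become
\[
\sigma_2(x)=\sigma_2(y),\qquad\sigma_3(x)=\sigma_3(y).
\]
So $\Sym_4\times\Sym_4$ acts on $X$, and $X$ contains the $24$ planes
$y=\tau x$, $\tau\in\Sym_4$. The invariants of $\Sym_3\subset\Sym_4$ on
$\{\sigma_1=0\}$ are freely generated by $x_4$, $\sigma_2$, $\sigma_3$. Hence
$X/(\Sym_3\times1)\simeq\PP^3$. If $B\subset\Sym_4$ has an orbit of length $a$ on
$\{1,2,3,4\}$, then $\Sym_3\times B$ has an orbit of $6a$ planes. This gives
$a=1,2,3,4$. The quadric is smooth, so there are no triangles and
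Proposition~\ref{p4b} applies.
\end{example}

\begin{example}[cyclic covers of the quadric cone]
\label{ecov}
Write the points of $\Sigma$ as $(s_1r_1:s_2r_2:s_1r_2:s_2r_1)$. Put
$\alpha_3=s_1^3+s_2^3$ and $\alpha_4=s_1(s_1^3+s_2^3)$. Let
$c_d(x_1,\dots,x_4)$ be a form that restricts to $\alpha_d(s)\alpha_d(r)$ on
$\Sigma$. Consider
\[
\{q=0,\ w^3=x_0^3+c_3\}\subset\PP^5,\qquad
\{q=0,\ w^2=x_0^4+c_4\}\subset\PP(1^5,2).
\]
These are cyclic covers of the quadric cone of degree $e=3$ and $e=2$, and they
have genus $e+1$. They have nodes over the vertex, points $w^e=x_0^d+\xi\eta$
over the nodes of the curve $\{c_d=0\}\subset\Sigma$, and no other singularities.
There are $e$ planes over each of the $2d$ lines of this curve. The deck
transformations and the involution $x_3\leftrightarrow x_4$ generate a group
$G_0$ with quotient $\PP^3$.

The stabilizer of $\alpha_d$ in $\mathrm{GL}_2$ is finite. It acts on the roots
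as $\Sym_3$ for $d=3$ and as $\mathfrak A_4$ for $d=4$. So for each $a\le d$ it
has a subgroup $B$ with an orbit of $a$ roots. The group generated by $G_0$ and
by $B\times B$, acting on $s$ and $r$, has an orbit of $2ea$ planes. This gives
$a=1,2,3$ in Proposition~\ref{p4a} and $a=1,2,3,4$ for double quadrics.
\end{example}

\begin{example}[the Burkhardt quartic]
\label{eB}
Let $X=\{\sigma_1=\sigma_4=0\}\subset\PP^5$, with coordinates $x_1,\dots,x_6$.
This quartic is nodal. Its $40$ planes are
$(x_i:x_j:x_k)=(1:\omega:\omega^2)$, where $\omega$ is a primitive cube root of
unity, and they span $\Cl(X)\otimes\mathbb Q$ \cite[\S\,2]{3}. They correspond
to the $3$-cycles in $\Sym_6$, which acts on them by conjugation. For the group
$\Sym_4$ permuting $x_1,\dots,x_4$ we have $X/\Sym_4\simeq\PP(1,1,2,3)$. Its
orbits have lengths $4,4,8,12,12$. The overgroups $\Sym_5$, $\Sym_4\times\Sym_2$
and $\Sym_6$ have orbits of lengths $20$, $24$ and $40$. This gives
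$a=1,2,3,5,6,10$.

For the other values recall that
$\operatorname{Aut}(X)=\mathrm{PSp}_4(\mathbb F_3)$. The planes correspond
equivariantly to the points of $\PP^3(\mathbb F_3)$, and the Lagrangian
subspaces correspond to the hyperplane sections made of four planes
(see \cite[Ch.~5]{12}, \cite[\S\,2]{13}). In particular $X$ belongs to (3a), and
adjacency means orthogonality. Consider three subgroups.

The stabilizer of a Lagrangian subspace has orbits of lengths $4$ and $36$.

The stabilizer of an unordered decomposition $\mathbb F_3^4=U\oplus U^\perp$,
$\dim U=2$, has orbits of lengths $8$ and $32$. The first is a $4$-cone by
Corollary~\ref{cloc}.

Finally, write $\mathbb F_3^4=U\otimes W$, where $U$ is a symplectic plane and
$W=\mathbb F_9$ carries the norm form. Take all $\gamma\otimes\delta$, where
$\gamma\in\mathrm{GL}(U)$ and $\delta$ is a similitude of $W$ with multiplier
$\det\gamma$. The orbits are the tensors of rank one and of rank two, and they
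have lengths $16$ and $24$. The first is the disjoint union of the four
Lagrangian lines $\PP(u\otimes W)$.

In each case the sum of the smaller orbit is a multiple of $H$. So is the sum of
the larger one, since all the planes add up to $10H$. The orbit sums span the
invariant classes, so $X$ is $G$-Fano. This gives $a=9,8,4$.
\end{example}

\begin{example}[the family (3b)]
\label{e3b}
Let $X\subset\PP^4$ be given by $x_0^2q=f$, where
$f=x_1^4+x_2^4-x_3^4-x_4^4$. On $\Sigma$ we have
$f=(s_1^4-s_2^4)(r_1^4-r_2^4)$, so $X$ belongs to (3b). The surface $f=0$ is
smooth. It follows that the singularities of $X$ are a node at the vertex and
two nodes over each of the $16$ nodes of the curve $\{q=f=0\}$. Let $G_0$ be the
dihedral group of order $8$ acting on $x_1$, $x_2$ with invariants $x_1x_2$ and
$x_1^4+x_2^4$. Then $X/G_0\simeq\PP(1,1,1,2)$.

By the proof of Proposition~\ref{p3}, a plane outside the $4$-cone would lie in
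a hyperplane $h=0$ through the vertex on which $f/q$ is the square of a linear
form. This is impossible, since plane sections of the smooth surface $f=0$ are
reduced. So $X$ has exactly eight planes, and no hyperplane section is a union
of planes.
\end{example}

\begin{example}[genus $2$]
\label{e2}
By Bertini's theorem a general member of the family (2) is singular only at the
$15$ nodes $w=x_0=f_3=f_5=0$. Its quotient by $w\mapsto-w$ is $\PP^3$.
\end{example}

\begin{prop}
\label{pgen}
The generic member of each of the seven families is $\overline X$ for a $G$-Fano
threefold $X$ in the algebraic case.
\end{prop}

\begin{proof}
Each family is irreducible and, by the examples above, has a member with
terminal singularities. This condition is open, so the generic member is a
terminal Gorenstein Fano threefold.

Write the equations in the table as $A_j=tB_j$, where $t=q$ in case (3b) and
$t=x_0$ otherwise. We first find a field $K_0$ over which $t$ and the generic
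left sides $A_j$ are defined and the union of planes
$D=\{t=0,\ A_j=0\text{ for all }j\}$ is irreducible. Take the coefficients of
the $l_i$, and of the form $f_d$ in $(w-f_d)(w+f_d)$, as indeterminates. Let
$K_0$ be the subfield fixed by all permutations of the factors in each $A_j$. In
cases (3b) and (4b), first replace $q$ by $x_1x_2-x_3^2+\delta x_4^2$, where
$\delta$ is an indeterminate, and take for the $h_i$ the tangent planes at
independent generic points. Then $\delta$ is not a square in the field of
definition of these points, so the Galois group also exchanges the rulings. In
all cases it is transitive on the planes of $D$.

Now let $\mathbb A^N$ be the space of coefficients of the forms $B_j$ over
$K_0$, let $K$ be its function field, and let $X$ be the resulting threefold
over $K$. Let $U$ be the complement of $\{t=0\}$ in the ambient space over
$K_0$. The group $\Cl(U)$ is finite. The subvariety of $U\times\mathbb A^N$
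defined by $A_j=tB_j$ is a Zariski locally trivial bundle of affine spaces over
$U$. Its generic fibre over $\mathbb A^N$ is $X\setminus D$. Hence
$\Cl(X\setminus D)$ is finite, and $D$ spans $\Cl(X)\otimes\mathbb Q$. If a
divisor on $\overline X$ has Galois invariant class, then the sum of its
conjugates is defined over $K$ and represents a positive multiple of that class.
Thus $\operatorname{rk}\Cl(\overline X)^G=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Lemma~\ref{lpic}, $X$ is of the main series, and Proposition~\ref{pmod} lists
its possible models. The equations and the restrictions on $a$ follow from
Proposition~\ref{p5} for $g\ge5$, from Propositions~\ref{p4a}, \ref{p4b} and
Lemma~\ref{l4b} for $g=4$, and from Propositions~\ref{p3} and \ref{phyp} for
$g\le3$. Examples~\ref{e5}--\ref{e2} realize all seven families, all listed
values of $a$ and the cases (i)--(v) with finite groups of automorphisms. The
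assertion about generic members is Proposition~\ref{pgen}.
\end{proof}

\end{document}
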